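\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\wt}{\widetilde}
\title{The Rains--Vazirani conjecture\\ for simply laced affine Weyl groups\\ and their quasiparabolic canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Rains and Vazirani conjectured that the Hecke modules of every quasiparabolic set bounded from below carry a bar operator.
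We prove this for all simply laced affine Weyl groups and for the Coxeter groups of all trees \(T_{p,q,r}\), including the whole \(E_n\) series.
Every such set therefore has canonical bases and integral \(W\)-graphs.
The proof does not classify quasiparabolic subgroups.
It reduces a possible failure to one configuration in type \(\wt D_n\), which does occur, and treats that configuration by a trace identity in a finite Hecke algebra.
\end{abstract}
\noindent\textit{Keywords:} affine Weyl group; quasiparabolic set; Hecke algebra; bar operator; canonical basis; \(W\)-graph.

\section{Introduction}
\label{sec:intro}

The Kazhdan--Lusztig basis \cite{KL} is defined by a bar operator on the regular module of a Hecke algebra.
Deodhar \cite{Deodhar} carried this construction over to parabolic quotients.
Rains and Vazirani \cite{RV} found a larger class of permutation representations that deform to Hecke modules by the same formulas, and called them quasiparabolic.
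One of their motivations came from modules of affine Hecke algebras arising in the theory of Macdonald polynomials \cite{RVvanish}.
They conjectured that the bar operator exists for this whole class \cite[Conjecture 8.4]{RV}.
Marberg \cite{Marberg} showed that canonical bases and \(W\)-graphs follow once it does.

Earlier results restrict either the set or the group.
Marberg \cite{Marberg} proved the conjecture for quasiparabolic conjugacy classes of twisted involutions in any Coxeter group.
The \(W\)-graph of affine fixed-point-free involutions studied in \cite{ZhangAffine} is of this kind.
Lu \cite{Lu} proved the conjecture for the finite classical groups, by first listing their quasiparabolic subgroups.
Marberg and Zhang \cite{MZ} built Gelfand \(W\)-graphs from involution centralizers.
Zhang \cite{Zhang} then showed that other quasiparabolic stabilizers yield further Gelfand models, and obtained their canonical bases from Lu's theorem.
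To our knowledge, the conjecture was not known for any irreducible affine Weyl group of rank at least three, and no list of quasiparabolic subgroups is available there.

Like \cite{Zhang}, we allow an arbitrary quasiparabolic stabilizer, and two of our devices have loose parallels in that paper.
The first is to locate an obstruction in the joint action of two simple reflections.
The second is to control a module for a signed permutation group through its two extreme components.
Comparing two recursions along a dihedral orbit is an older idea, due to Brenti, Caselli, and Marietti \cite{BCM} and developed by Marietti \cite{Marietti}.
It does not suffice here: in type \(\wt D_n\), a point can have exactly two descents that agree at that point and disagree below it.

Here is the class of groups that we treat.
Call a simply laced diagram a \emph{tripod} if it is a path, or a tree with one vertex of degree three and none of larger degree or second of degree three.
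The tripods are the diagrams \(T_{p,q,r}\).
They include \(\wt E_6,\wt E_7,\wt E_8\), the hyperbolic diagram \(E_{10}\), and all finite simply laced diagrams.

\begin{theorem}[Bar operators and canonical bases]
\label{thm:main}
Let \((W,S)\) be a Coxeter system each of whose irreducible components is a tripod, or has type \(\wt A_n\) with \(n\geq2\), or has type \(\wt D_n\) with \(n\geq4\).
Let \(X\) be any quasiparabolic \(W\)-set bounded from below.
Then both Hecke modules \(M(X)\) and \(N(X)\) have bar operators.
Consequently they have canonical bases and integral \(W\)-graphs.
\end{theorem}

Thus the conjecture holds for every simply laced affine Weyl group.
We do not prove it for all Coxeter groups.
Remark~\ref{rem:limits} describes what remains.
No step of the proof relies on machine computation.

This paper is organized as follows.
Section~\ref{sec:prelim} collects definitions and the cited results.
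Section~\ref{sec:obstruction} describes a lowest point at which the bar operator could be ambiguous.
Section~\ref{sec:AE} excludes such a point for cycles and tripods, and Section~\ref{sec:D} excludes it in type \(\wt D\).
Section~\ref{sec:hecke} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminary}
\label{sec:prelim}

\subsection{Quasiparabolic sets}

Throughout, \((W,S)\) is simply laced, \(\ell\) is its length function, and \(T\) is its set of reflections.
Two simple reflections are \emph{bonded} if their product has order three.
For \(I\subseteq S\), write \(W_I=\langle I\rangle\).

\begin{definition}[Rains--Vazirani \cite{RV}]
A \(W\)-set \(X\) with a height \(h:X\to\Z\) is \emph{quasiparabolic} (QP) if the following hold for all \(x\in X\), \(s\in S\), and \(r\in T\):
\begin{enumerate}[label=(\roman*)]
\item \(|h(sx)-h(x)|\leq1\);
\item \(h(rx)=h(x)\) implies \(rx=x\);
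\item \(h(rx)>h(x)\) and \(h(srx)<h(sx)\) together imply \(rx=sx\).
\end{enumerate}
It is \emph{even} if all point stabilizers consist of elements of even length.
Its Bruhat order is generated by the relations \(x<rx\) with \(h(x)<h(rx)\).
\end{definition}

A simple reflection \(s\) is a \emph{descent} of \(x\) if \(h(sx)<h(x)\), and an \emph{ascent} if \(h(sx)>h(x)\).
A point is \emph{\(I\)-minimal} if it has no descent in \(I\).

\begin{proposition}[Structural facts {\cite[Sections 2 and 5]{RV}}]
\label{prop:facts}
Let \(X\) be QP.
\begin{enumerate}[label=(\roman*)]
\item The set \(X\) remains QP after restriction to \(W_I\), and after replacing \(h\) by \(-h\).
\item If \(X\) is bounded below, the \(W_I\)-orbit of \(x\) contains a unique \(I\)-minimal point \(x_I\), and
\(h(x)-h(x_I)=\min\{\ell(w):w\in W_I,\ wx_I=x\}\).
\item If \(x\leq y\) and \(s\in S\), then
\(\min(x,sx)\leq\min(y,sy)\) and \(\max(x,sx)\leq\max(y,sy)\).
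\end{enumerate}
\end{proposition}

Part (iii) is the lifting property \cite[Lemma 5.7]{RV}.
We call \(x=wc\) \emph{reduced} if \(h(x)=\ell(w)+h(c)\).
In that case every left descent of \(w\) is a descent of \(x\).

Until Section~\ref{sec:hecke}, \(X\) is even, transitive, and bounded below, with minimum \(x_0\).
An \emph{edge} is a pair \(\{x,rx\}\) with \(r\in T\), directed towards its higher point.
The group \(W\) permutes the edges.

\begin{lemma}[Transport]
\label{lem:transport}
\begin{enumerate}[label=(\roman*)]
\item A simple reflection \(s\) preserves the direction of every edge not of the form \(\{x,sx\}\).
\item If \(x\leq y\), then \(x_I\leq y_I\).
In particular, all edges between two distinct \(W_I\)-orbits have the same direction.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) restates the third axiom.
For (ii), lower \(y\) to \(y_I\) by descents in \(I\), applying Proposition~\ref{prop:facts}(iii) at each step.
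This produces a point of \(W_Ix\) below \(y_I\), and that point lies above \(x_I\).
\end{proof}

\subsection{Hecke modules and bar operators}

Put \(\A=\Z[v,v^{-1}]\) and \(a=v-v^{-1}\).
The Hecke algebra \(\HH\) has generators \(T_s\), subject to the braid relations and \(T_s^2=1+aT_s\).
Its bar involution sends \(v\) to \(v^{-1}\) and \(T_s\) to \(T_s^{-1}=T_s-a\).
Write \(\HH_I\) for the parabolic subalgebra attached to \(I\).

For any QP set, \cite[Theorem 7.1]{RV} gives an \(\HH\)-module \(M(X)\) with basis \(\{m_x\}\) and
\[
 T_sm_x=
 \begin{cases}
 m_{sx},&h(sx)>h(x),\\
 m_{sx}+am_x,&h(sx)<h(x),\\
 vm_x,&sx=x.
 \end{cases}
\]
The module \(N(X)\) has \(-v^{-1}\) in place of \(v\) in the last line.
For even \(X\) the two modules coincide.
A \emph{bar operator} is an additive map \(\xi\mapsto\bar\xi\) that fixes the basis vectors of minimal points and satisfies \(\overline{g\xi}=\bar g\,\bar\xi\) for \(g\in\HH\).

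There is only one candidate for it.
Put \(\theta(x_0)=m_{x_0}\).
For a descent \(s\) of \(y\), put
\begin{equation}
 \theta_s(y)=T_s^{-1}\theta(sy),
 \label{eq:recursion}
\end{equation}
and write \(\theta(y)\) for this vector if it is independent of \(s\).
If the recursion is never ambiguous, the quadratic relation shows that the antilinear map \(m_y\mapsto\theta(y)\) is a bar operator.
Otherwise we call an ambiguous point of least height an \emph{obstruction}.
By the lifting property,
\begin{equation}
 \theta_s(y)\in m_y+\sum_{x<y}\A m_x .
 \label{eq:triangular}
\end{equation}

\section{A minimal obstruction}
\label{sec:obstruction}

\subsection{Tied points}

Fix distinct \(s,t\in S\).
Call \(x\) \emph{tied} if \(sx=tx\).
The order of \(st\) is prime and \(X\) is even, so there are two kinds of \(\langle s,t\rangle\)-orbit.
One consists of two tied points, and we call its lower point a \emph{tied bottom}.
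The other is a regular orbit, a square or a hexagon, whose heights are those of the dihedral group up to a constant.
The same dichotomy holds for every pair of simple reflections.

\begin{lemma}
\label{lem:neighbor}
Let \(\{x,z\}\) be an edge with \(z\) tied.
Suppose that \(h(x)=h(z)-1\) and both \(s,t\) are ascents of \(x\), or that \(h(x)=h(z)+1\) and both are descents of \(x\).
Then \(x\) is tied.
\end{lemma}
\begin{proof}
Negating heights exchanges the two cases, so consider the first.
Suppose that \(x\) is not tied.
Then \(x\) and \(z\) lie in different \(\langle s,t\rangle\)-orbits.
By Lemma~\ref{lem:transport}(i), the edge \(\{tsx,tsz\}\) is directed towards \(tsz=z\).
But \(h(tsx)=h(x)+2>h(z)\).
\end{proof}

\begin{lemma}
\label{lem:bridge}
Let \(z\) be a tied bottom, and let \(u\) be a descent of \(z\) bonded to both \(s\) and \(t\).
Then either \(uz\) is a tied bottom, or both \(s,t\) are descents of \(uz\) and \(u\) is a descent of \(sz\).
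\end{lemma}
\begin{proof}
If \(s,t\) are both ascents of \(uz\), apply Lemma~\ref{lem:neighbor}.
Otherwise we may assume that \(s\) is a descent of \(uz\).
The chain \(suz<uz<z<sz\) shows that \(sz\) is the top of an \(\langle s,u\rangle\)-hexagon.
Hence \(u\) is a descent of \(sz=tz\).
The chain \(uz<z<tz\) shows that the \(\langle t,u\rangle\)-orbit is also a hexagon.
Its top is \(tz\), so \(t\) is a descent of \(uz\).
\end{proof}

\begin{lemma}[Tied chains]
\label{lem:chain}
Suppose that \(z=p_1\cdots p_lx_0\) with \(p_i\in S\) and \(h(z)=h(x_0)+l\).
If \(x_0\) and all the points \(p_i\cdots p_lx_0\) are tied, then every point \(x\leq z\) is tied.
\end{lemma}
\begin{proof}
We use induction on \(l\), the case \(l=0\) being clear.
Put \(p=p_1\), so that every point below \(pz\) is tied.
By lifting, any untied point \(x\leq z\) has \(p\) as a descent, and \(px\) is tied.

Suppose that an untied point lies below \(z\), and let \(c\) be the bottom of its \(\langle s,t\rangle\)-orbit.
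Lifting gives \(sc,tc\leq\max(z,sz)\).
Since \(t\) is an ascent of \(sc\), and \(s\) is an ascent of \(tc\), it then gives \(sc,tc\leq z\).
So \(p\) is a descent of each of \(c,sc,tc\).
In particular \(p\ne s,t\), and the points \(g=pc\), \(psc\), and \(ptc\) are tied.

The point \(sc\) is the top of a regular \(\langle s,p\rangle\)-orbit.
In this orbit, \(s\) is an ascent of \(g\) if \(s,p\) commute, and a descent of \(g\) if they are bonded.
The same holds for \(t\).
As \(sg=tg\), the reflection \(p\) commutes with both \(s\) and \(t\), or is bonded to both.

In the first case \(sc=psg=ptg=tc\).
In the second case \(psc=spsg\) is tied, hence so is \(psg\).
Therefore
\[
 ptc=tptg=tpsg=spsg=psc.
\]
Both cases contradict the assumption that \(c\) is untied.
\end{proof}

\subsection{The descents of an obstruction}

\begin{proposition}
\label{prop:obstruction}
Let \(y\) be an obstruction, and choose descents \(s,t\) with \(\theta_s(y)\ne\theta_t(y)\).
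\begin{enumerate}[label=(\roman*)]
\item All descents \(p\) of \(y\) give the same point \(z=py\).
\item Not every point below \(z\) is tied, and \(z\ne x_0\).
\item Every descent \(u\) of \(z\) is bonded to every descent \(p\) of \(y\), and \(p\) is an ascent of \(uz\).
Moreover \(uz\) is a tied bottom.
\item If \(C\subseteq S\) is the irreducible component containing \(s\), then \(y\in W_Cx_0\).
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that \(p,q\) are descents of \(y\) with \(py\ne qy\).
Then \(y\) is the top of a regular \(\langle p,q\rangle\)-orbit, and the braid relation gives \(\theta_p(y)=\theta_q(y)\).
It follows that \(sy=ty\).
A descent \(p\) with \(py\ne sy\) would give \(\theta_s(y)=\theta_p(y)=\theta_t(y)\).
This proves (i).

The operator \(T_s-T_t\) kills the basis vector of a tied point.
Since \((T_s-T_t)\theta(z)\ne0\), some point in the support of \(\theta(z)\) is untied.
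As \(z\) itself is tied, \eqref{eq:triangular} gives (ii).

For (iii), note that \(u\) is not a descent of \(y\); otherwise (i) would give \(uz=y\).
If \(u\) commuted with \(p\), then \(y=pz\) would be the top of a square and would have the descent \(u\).
So \(u\) is bonded to every descent of \(y\).
Lemma~\ref{lem:bridge}, applied to any two of these descents, gives the remaining assertions.

By (ii) and (iii), all descents of \(y\) lie in \(C\).
A descent of \(y_C\) lies outside \(C\) and commutes with \(W_C\), so it would be a descent of \(y\).
Hence \(y_C=x_0\).
\end{proof}

By (iv), we may replace \(W\) by \(W_C\) and \(X\) by \(W_Cx_0\).
From now on \(W\) is irreducible whenever an obstruction is considered.

\section{Cycles and tripods}
\label{sec:AE}

We regard the four-cycle \(\wt A_3\) as \(\wt D_3\).
A \emph{fork} of \(\wt D_n\) is a pair of leaves with a common neighbor when \(n\geq4\), and a pair of opposite vertices when \(n=3\).

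\begin{theorem}
\label{thm:AE}
There is no obstruction if the diagram is a tripod or a cycle of length other than four.
In type \(\wt D_n\), \(n\geq3\), the pair \(\{s,t\}\) of Proposition~\ref{prop:obstruction} must be a fork.
\end{theorem}
\begin{proof}
Let \(u\) be a descent of \(z\), so that \(u\) is a common neighbor of \(s\) and \(t\).
In every case to be excluded, it is their only common neighbor.
Hence it is the only descent of \(z\).
In these cases, moreover, deleting \(s\) and \(t\) from the diagram leaves \(u\) at the end of a component that is a path
\[
 u=r_0,\ r_1,\ \ldots,\ r_j\qquad(j\geq0).
\]
The reflections \(r_i\) with \(i\geq1\) commute with \(s\) and \(t\).

By Proposition~\ref{prop:obstruction}(iii), \(z_1=uz\) is a tied bottom.
Suppose inductively that \(z=r_0\cdots r_{i-1}z_i\) is reduced and that \(z_i\) is a tied bottom.
Let \(p\) be a descent of \(z_i\).
Then \(p\notin\{s,t,r_{i-1}\}\).
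If \(p=r_l\) with \(l\leq i-2\), then
\[
 r_0\cdots r_{i-1}\,p=r_{l+1}\,r_0\cdots r_{i-1},
\]
so \(r_{l+1}\) is a descent of \(z\).
If \(p\) is none of \(r_0,\ldots,r_i\), it commutes with \(r_0,\ldots,r_{i-1}\), so it is itself a descent of \(z\).
Both are impossible.

Thus either \(z_i=x_0\), or \(p=r_i\).
In the latter case \(z_{i+1}=r_iz_i\) is again a tied bottom, because \(r_i\) commutes with \(s\) and \(t\).
The process ends at \(x_0\) and passes only through tied points.
Lemma~\ref{lem:chain} now contradicts Proposition~\ref{prop:obstruction}(ii).
\end{proof}

\begin{example}[Type \(\wt E_8\)]
The path in this proof has at most six vertices.
An obstruction would therefore lie at most seven steps above \(x_0\), however large \(X\) is.
No such bound is available from this argument for a fork of \(\wt D_n\), where a descending chain can return to \(u\).
\end{example}

\section{Type \(\wt D\) Coxeter group}
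\label{sec:D}

\begin{theorem}
\label{thm:D}
There is no obstruction in type \(\wt D_n\), \(n\geq3\).
\end{theorem}

We first show that an obstruction would force \(X\) to be a finite chain of type \(D_n\) orbits.
We then compute the recursion \eqref{eq:recursion} along that chain.

\subsection{Coordinates}

On \(\mathbb R^n\), let \(\sigma_i\) replace the coordinate \(\xi_i\) by \(-\xi_i\), and let \(\tau_i\) replace it by \(1-\xi_i\).
The simple reflections of \(W\) are
\[
 s_i=(i,i+1)\quad(1\leq i<n),\qquad
 s_0=\sigma_1\sigma_2s_1,\qquad
 s_n=\tau_{n-1}\tau_ns_{n-1}.
\]
Let \(y\) be an obstruction.
By Theorem~\ref{thm:AE} and symmetry, we may take \(s=s_1\) and \(t=s_0\).
Put
\[
 \rho=st=\sigma_1\sigma_2,\qquad
 K=\{s_2,\ldots,s_n\},\qquad J=K\cup\{s\},
\]
\[
 Y=s_1\cdots s_{n-2}\,s_ns_{n-1}\,s_{n-2}\cdots s_1=\tau_1\tau_n,
 \qquad \nu=sYs.
\]
A point is tied exactly when \(\rho\) fixes it.

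The group \(W_J\) has type \(D_n\), and
\begin{equation}
 W_J=W_K\ \sqcup\ W_KsW_K\ \sqcup\ W_KY.
 \label{eq:cosets}
\end{equation}
The middle part consists of the elements that \emph{move the first coordinate}, meaning that their underlying permutation does not fix \(1\).
The involution \(Y\) has length \(2n-2\), normalizes \(K\), and is minimal in its coset.
Its inversions are the reflections \((1,j)\) and \(\tau_1\tau_j(1,j)\), \(2\leq j\leq n\).
These are exactly the \(W_K\)-conjugates of \(s\).

Let \(\Sigma_j=\{\sigma_j,\tau_j\sigma_j\tau_j\}\).
Let \(N\leq W\) be generated by the products of two elements of \(\Sigma_2\cup\cdots\cup\Sigma_n\).
It is normalized by \(W_K\), \(Y\), and \(\rho\).
For \(k\in W_K\) we have \(k^{-1}\rho k\in\rho N\).
Hence
\begin{equation}
 \rho kx=k\rho x\qquad\text{whenever \(N\) fixes \(x\) and \(k\in W_K\)}.
 \label{eq:rho}
\end{equation}

\subsection{The orbit of the obstruction}

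\begin{lemma}
\label{lem:top}
The point \(y\) is \(K\)-minimal and fixed by \(N\).
Every point of \(W_Ky\) is tied and has \(s\) as a descent.
The point \(Yy\) is lower than \(y\).
\end{lemma}
\begin{proof}
Write \(z=kf\) in reduced form, with \(k\in W_K\) and \(f\) a \(K\)-minimal point.
Every left descent of \(k\) is bonded to both \(s\) and \(t\).
For \(n\geq4\) this means that \(s_2\) is its only left descent, and for \(n=3\) we have \(W_K=\{1,s_2,s_3,\nu\}\).
In either case \(k\) is an initial segment of a reduced word for \(\nu\).

Descend from \(z\) along this word.
The first step reaches a tied bottom, by Proposition~\ref{prop:obstruction}(iii).
So does every later step before the last letter of \(\nu\), since the intervening letters commute with \(s\) and \(t\).
If \(f\) were a tied bottom, it would equal \(x_0\), and Lemma~\ref{lem:chain} would contradict Proposition~\ref{prop:obstruction}(ii).
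Hence \(k=\nu\), and Lemma~\ref{lem:bridge} shows that both \(s,t\) are descents of \(f\).
We obtain two reduced expressions
\begin{equation}
 y=(s\nu s)(sf)=(t\nu t)(tf).
 \label{eq:twowords}
\end{equation}
In particular \(Yy=sf\) is lower than \(y\).

Suppose that \(p\in K\) is a descent of \(y\).
By Proposition~\ref{prop:obstruction}(iii), it is bonded to \(s_2\) and is an ascent of \(s_2z\).
For \(n=3\), no element of \(K\) is bonded to \(s_2\).
For \(n\geq4\), every such element is a left descent of \(s_2\nu\), and hence a descent of \(s_2z\).
So \(y\) is \(K\)-minimal.

Let \(k\in W_K\).
The reflection \(r=k^{-1}sk\) is an inversion of \(Y\), so \(ry\) is lower than \(y\), by \eqref{eq:twowords}.
Thus \(ry\notin W_Ky\).
Applying \(k\) to the edge \(\{ry,y\}\), Lemma~\ref{lem:transport}(ii) gives \(sky<ky\).
The second expression in \eqref{eq:twowords} gives \(tky<ky\) in the same way.

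Now ascend from \(y\) by elements of \(K\).
Lemma~\ref{lem:neighbor} shows at each step that the new point is tied.
Therefore \(y\) is fixed by every \(k^{-1}\rho k\).
These elements are the products \(\sigma_1\alpha\) with \(\alpha\in\Sigma_2\cup\cdots\cup\Sigma_n\), and the group they generate contains \(N\).
\end{proof}

Call a point \(e\) a \emph{summit} if it is \(K\)-minimal and fixed by \(N\), if \(s\) is a descent of every point of \(W_Ke\), and if \(W_Je\) contains an untied point.
The point \(y\) is a summit.
Indeed, if all points of \(W_Jy\) were tied, this orbit would be stable under \(t\).
It would then equal \(X\), contrary to Proposition~\ref{prop:obstruction}(ii).

\begin{lemma}
\label{lem:summit}
Let \(e\) be a summit, and put \(b=Ye\).
\begin{enumerate}[label=(\roman*)]
\item No element of \(W_KsW_K\) fixes \(e\).
Hence \(W_KsW_Ke\) is disjoint from \(W_Ke\cup W_Kb\).
\item Every untied point of \(W_Je\) has the form \(ke\), \(ske\), \(kb\), or \(skb\), with \(k\in W_K\).
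\item The reflections \(s_1,s_2,\ldots,s_{n-1}\), applied to \(e\) in this order, each lower the height.
\item Suppose that \(b\notin W_Ke\).
Then \(e=Yb\) is reduced, \(b\) is \(J\)-minimal, and \(s\) is an ascent of every point of \(W_Kb\).
Either \(b\) is tied, or \(t\) is a descent of \(b\).
\item Every \(W_K\)-orbit in \(W_Je\) other than \(W_Ke\) contains a point lower than \(e\).
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that \(w\in W_J\) fixes \(e\) and moves the first coordinate.
Then \(e\) is fixed by both \(N\) and \(wNw^{-1}\).
As \(n\geq3\), these groups generate all products of two elements of \(\Sigma_1\cup\cdots\cup\Sigma_n\).
Thus every \(W_J\)-conjugate of \(\rho\) fixes \(e\), and all points of \(W_Je\) are tied.
This contradiction proves that the stabilizer of \(e\) in \(W_J\) lies in the subgroup \(W_K\cup W_KY\), which gives (i).

For \(w\in W_J\), we have \(w^{-1}\rho w\in N\) unless \(w\) sends the first coordinate to position \(1\) or \(2\).
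This gives (ii).

Let \(r=k^{-1}sk\) be an inversion of \(Y\).
The edge \(\{re,e\}\) joins two different \(W_K\)-orbits, by (i), and \(k\) carries it to \(\{ske,ke\}\).
Hence \(re<e\).

Apply the letters of \(Y\) to \(e\), starting from the right, and let \(r_1,\ldots,r_{2n-2}\) be the corresponding inversions.
The \(j\)-th step runs along the translate of \(\{e,r_je\}\) by the preceding letters.
By Lemma~\ref{lem:transport}(i), this step descends provided that \(r_je\ne r_ie\) for all \(i<j\).
The first \(n-1\) inversions are \((1,2),\ldots,(1,n)\), and a product of two of them moves the first coordinate.
This proves (iii).

In general \(r_ir_j\in W_KsW_K\cup W_KY\) for \(i\ne j\).
If \(b\notin W_Ke\), no such element fixes \(e\), so all \(2n-2\) steps descend.
The same argument applies to every point of \(W_Ke\).
Thus \(Y\) maps \(W_Ke\) onto \(W_Kb\) and lowers all heights by \(2n-2\).
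It follows that \(b\) is \(K\)-minimal.
The last letter applied is \(s\), so \(s\) is an ascent throughout \(W_Kb\).

Suppose that \(b\) is untied and that \(t\) is an ascent of \(b\).
Then \(t\) is an ascent of the untied point \(sb\).
Since \(Y\) has a reduced word ending in \(s_2s\), the point \(c=s_2sb\) is higher than \(sb\).
It is tied, by the computation in (ii).
It is a tied bottom, because it lies two steps above the bottom \(b\) of an \(\langle s,s_2\rangle\)-hexagon.
Lemma~\ref{lem:bridge}, applied to \(c\) and \(s_2\), gives a contradiction.
This completes (iv).

Finally, each \(W_K\)-orbit in \(W_KsW_Ke\) contains one of the points \(re<e\).
Together with (iv), this proves (v).
\end{proof}

\subsection{The chain of parabolic orbits}

\begin{lemma}
\label{lem:structure}
There are summits \(e_1,\ldots,e_m=y\), with \(m\geq2\), that have the following properties.
Write \(P_i=W_Je_i\) and \(b_i=Ye_i\).
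\begin{enumerate}[label=(\roman*)]
\item The set \(X\) is the disjoint union of the \(P_i\), and \(x_0\in P_1\).
\item For \(i\geq2\), the point \(b_i\) is untied and does not belong to \(W_Ke_i\).
\item The untied \(\langle s,t\rangle\)-orbits are exactly the squares
\begin{equation}
 \{\,ske_i,\ \ ke_i,\ \ kb_{i+1},\ \ skb_{i+1}\,\},
 \qquad 1\leq i<m,\quad k\in W_K.
 \label{eq:square}
\end{equation}
Such a square has bottom \(ske_i=tkb_{i+1}\) and top \(skb_{i+1}\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(e\) be a summit for which \(b=Ye\) is untied and lies outside \(W_Ke\).
Put \(e'=\rho b\), a point fixed by \(N\).
By Lemma~\ref{lem:summit}(iv), \(b\) is \(J\)-minimal and \(tb<b\).
So \(tb=se'\) lies in a \(W_J\)-orbit different from \(W_Je\), and that orbit has a lower minimum.

For \(k\in W_K\), equation \eqref{eq:rho} gives \(tkb=ske'\).
This point lies in \(W_Je'\), so Lemma~\ref{lem:transport}(ii) gives \(tkb<kb\).
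We also have \(kb<skb\).
Therefore \(kb\) and \(ke'\) are the two middle points of a square with bottom \(ske'\).
In particular \(h(ke')=h(kb)\), and \(s\) is a descent of \(ke'\).
Hence \(e'\) is a summit.

This construction applies to \(y\).
Indeed, \(Yy\notin W_Ky\) by Lemma~\ref{lem:top}.
If \(Yy\) were tied, then \eqref{eq:rho} and Lemma~\ref{lem:summit}(ii) would make all of \(W_Jy\) tied.

Iterate the construction.
The minima of the successive orbits decrease, so it stops at a summit \(e_1\) for which \(Ye_1\) is tied or lies in \(W_Ke_1\).
By Lemma~\ref{lem:summit}(ii) and \eqref{eq:rho}, every point of \(\bigcup_iP_i\) outside the squares \eqref{eq:square} is tied.
The union is therefore stable under \(t\), and so equals \(X\).
Its lowest point lies in \(P_1\).
\end{proof}

Let \(\varphi\) be the involution of \(X\) that exchanges \(ke_i\) with \(kb_{i+1}\), for \(1\leq i<m\) and \(k\in W_K\), and fixes all other points.
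Extend it linearly to \(M(X)\).
It preserves heights and commutes with \(W_K\), hence with \(\HH_K\).
It fixes every tied point and exchanges the two middle points of every square.
Consequently
\begin{equation}
 T_t=\varphi T_s\varphi.
 \label{eq:conjugate}
\end{equation}
Put \(\Delta=1-\varphi\).
This operator kills the basis vectors of all points in \(W_KsW_Ke_i\), and
\begin{equation}
 \Delta m_{b_{i+1}}=-\Delta m_{e_i}\quad(1\leq i<m),
 \qquad \Delta m_{e_m}=0.
 \label{eq:Delta}
\end{equation}

\subsection{The two extreme components}

By \eqref{eq:cosets}, every \(g\in\HH_J\) has a unique expression
\[
 g=g_0+g_*+g_1T_Y,\qquad
 g_0,g_1\in\HH_K,\quad g_*\in\HH_KT_s\HH_K.
\]
Write \(g^\flat=(gT_Y)_1\).

\begin{lemma}
\label{lem:trace}
For \(g\in\HH_J\), we have \((gT_Y^{-1})_1=g_0\) and \((gT_Y)_0=g_1\).
\end{lemma}
\begin{proof}
Let \(\tr\) be the standard symmetrizing trace of \(\HH_J\).
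The coefficient of \(T_w\) in \(g\) is \(\tr(T_{w^{-1}}g)\) \cite[Section 8.1]{GP}.
For \(k\in W_K\), we have \(T_{(kY)^{-1}}=T_YT_{k^{-1}}\).
The two assertions are therefore the identities
\[
 \tr(T_YT_{k^{-1}}\,gT_Y^{-1})=\tr(T_{k^{-1}}g),
 \qquad
 \tr(T_{k^{-1}}\,gT_Y)=\tr(T_YT_{k^{-1}}g).\qedhere
\]
\end{proof}

The points \(e_1,\ldots,e_{m-1}\) are lower than \(y\), so \(\theta\) is defined on them.
Set \(\theta(e_m)=\theta_s(y)\), and put \(\lambda_i=\theta(e_i)-m_{e_i}\).

\begin{proposition}
\label{prop:formula}
For \(1\leq i\leq m\) and \(g\in\HH_J\),
\begin{equation}
 \Delta(g\lambda_i)=(g_0-g^\flat)\,\Delta m_{e_i}.
 \label{eq:formula}
\end{equation}
In particular,
\begin{equation}
 \varphi\lambda_i=\lambda_i,\qquad \varphi\,\theta(se_i)=\theta(se_i).
 \label{eq:fixed}
\end{equation}
\end{proposition}
\begin{proof}
We first check that \eqref{eq:formula} implies \eqref{eq:fixed} for the same \(i\).
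Taking \(g=1\) gives \(\Delta\lambda_i=0\).
Taking \(g=T_s^{-1}\), for which \(g_0=-a\) and \(g^\flat=0\), then gives \(\Delta T_s\lambda_i=-a\Delta m_{e_i}\).
Since \(T_sm_{e_i}=m_{se_i}+am_{e_i}\), it follows that \(\Delta\) kills \(T_s\theta(e_i)=\theta(se_i)\).

Consider \(i=1\), and write \(e=e_1\).
The orbit \(P_1\) is an even QP \(W_J\)-set with minimum \(x_0\).
The diagram of \(J\) is a tripod, so \(M(P_1)\) has a bar operator by Theorem~\ref{thm:AE}.
This operator sends \(m_e\) to \(\theta(e)\).

Let \(L\subseteq M(P_1)\) be spanned by the points outside \(W_Ke\).
It is stable under \(\HH_K\) and is killed by \(\Delta\).
By Lemmas~\ref{lem:summit}(v) and~\ref{lem:transport}(ii), these points form a lower set in \(P_1\).
Hence \(L\) is bar-stable.

Since \(s\) is a descent throughout \(W_Ke\), we have
\(\HH_KT_s^{-1}\HH_K\,m_e\subseteq L\).
Applying the bar operator gives \(\HH_KT_s\HH_K\,\theta(e)\subseteq L\).

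Next consider \(T_Y^{-1}m_e\).
By Lemma~\ref{lem:summit}(iii), the first \(n-1\) factors send \(m_e\) to a single basis vector of height \(h(e)-(n-1)\).
The remaining \(n-1\) factors produce only points of height at most \(h(e)\).
At most one of them has height \(h(e)\), and it has coefficient one.
Every point of \(W_Ke\) other than \(e\) is higher than \(e\).
So there is \(\epsilon\in\{0,1\}\) with
\[
 T_Y^{-1}m_e\equiv\epsilon m_e,\qquad
 T_Y\theta(e)\equiv\epsilon m_e\pmod L,
\]
where the second congruence is the bar image of the first.

We conclude that \(g\theta(e)\equiv(g_0+\epsilon g_1)m_e\) modulo \(L\).
We also have \(gm_e\equiv(g^\flat+\epsilon g_1)m_e\).
To see this, use the barred decomposition
\[
 \HH_J=\HH_K\oplus\HH_KT_s^{-1}\HH_K\oplus\HH_KT_Y^{-1}.
\]
For \(g\in\HH_K\), the pair \((g^\flat,g_1)\) equals \((g,0)\).
On the middle summand it is \((0,0)\), because \(T_Y\) normalizes \(\HH_K\) and \(T_s^{-1}T_Y=T_{sY}\).
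For \(g=cT_Y^{-1}\) with \(c\in\HH_K\), it is \((0,c)\).
Subtracting the two congruences proves \eqref{eq:formula} for \(i=1\).

Now assume \eqref{eq:formula} for some \(i<m\).
Write \(b=b_{i+1}\) and \(e=e_{i+1}\).
By \eqref{eq:conjugate} and \eqref{eq:fixed},
\[
 \theta(b)=T_t^{-1}\theta(se_i)
 =\varphi T_s^{-1}\theta(se_i)
 =\varphi\,\theta(e_i)=\lambda_i+m_b.
\]
The expression \(e=Yb\) is reduced, so \(\theta(e)=T_Y^{-1}\theta(b)\) and \(m_e=T_Ym_b\).
Since \(s\) is an ascent throughout \(W_Kb\),
\[
 \Delta(fm_b)=f_0\Delta m_b+f_1\Delta m_e\qquad(f\in\HH_J).
\]
Put \(f=gT_Y^{-1}\).
Then \(g\lambda_{i+1}=f\lambda_i+fm_b-gT_Ym_b\), and therefore
\[
 \Delta(g\lambda_{i+1})
 =(f_0-f^\flat)\Delta m_{e_i}
 +\bigl(f_0-(gT_Y)_0\bigr)\Delta m_b
 +(f_1-g^\flat)\Delta m_e.
\]
By definition \(f^\flat=g_1\).
Lemma~\ref{lem:trace} gives \((gT_Y)_0=g_1\) and \(f_1=g_0\).
The first two terms cancel by \eqref{eq:Delta}, and what remains is \eqref{eq:formula} for \(i+1\).
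\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Apply \eqref{eq:fixed} with \(i=m\).
Since \(\varphi\) also fixes \(m_y\), it fixes both \(\theta_s(y)\) and \(\theta(z)\).
Hence, by \eqref{eq:conjugate},
\[
 \theta_t(y)=\varphi T_s^{-1}\varphi\,\theta(z)=\varphi\,\theta_s(y)=\theta_s(y).
\]
This contradicts the choice of \(s\) and \(t\).
\end{proof}

\begin{example}[The exceptional configuration occurs]
\label{ex:chain}
Let \(X\) consist of the pairs \((\pi,l)\), where \(\pi\) is an arrangement of the letters \(1,\ldots,n\) in \(n\) slots and \(l\in\{0,1,2,3\}\).
Permutations act on the slots.
The elements \(\sigma_i,\tau_i\) act trivially unless the letter \(1\) is in slot \(i\).
In that case they act on \(l\) by \((1\,2)\) and \((0\,1)(2\,3)\), respectively.
If the letter \(1\) is in slot \(i\), put
\[
 d(\pi,l)=l(n-1)+
 \begin{cases}i-1,&l\text{ even},\\ n-i,&l\text{ odd}.\end{cases}
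\]
Let the height be \(d\) plus the number of inversions among the letters \(2,\ldots,n\).
Each simple reflection changes the height by one.

An edge moving the letter \(1\) from slot \(i\) to slot \(j\) changes \(d\) by at least \(|i-j|\), and changes the inversion number by less.
Such an edge is therefore directed by \(d\).
Any other edge is directed by the relative order of the two letters it exchanges.
In both cases a simple reflection can reverse only its own edge, so \(X\) is an even QP set.

Take \(y=(12\cdots n,3)\).
Its only descents are \(s_0\) and \(s_1\), and they agree at \(y\).
They disagree at the lower point \((12\cdots n,1)\).
Neither a braid relation nor Lemma~\ref{lem:chain} compares the two values of \eqref{eq:recursion} at \(y\).
Their equality comes from the cancellation in Proposition~\ref{prop:formula}, with \(m=2\).
\end{example}

\section{Hecke realization and canonical bases}
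\label{sec:hecke}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that \(X\) is transitive.
If \(X\) is even, Proposition~\ref{prop:obstruction}(iv) and Theorems~\ref{thm:AE} and~\ref{thm:D} show that there is no obstruction.
So \(M(X)\) has a bar operator.

In general, we pass to the even double cover, as in \cite{Marberg}.
This is an even transitive QP set \(\wt X\) for \(W\times\langle q\rangle\), where \(q\) is a new isolated simple reflection \cite[Theorem 3.5]{RV}.
The enlarged diagram still satisfies the hypothesis of the theorem, so \(M(\wt X)\) has a bar operator.

Each \(x\in X\) has two lifts \(\wt x<q\wt x\).
We have \(s\wt x=\wt{sx}\) if \(sx\ne x\), and \(s\wt x=q\wt x\) if \(sx=x\).
It follows that
\[
 M(X)\cong M(\wt X)/(T_q-v)M(\wt X),\qquad
 N(X)\cong M(\wt X)/(T_q+v^{-1})M(\wt X).
\]
The central elements \(T_q-v\) and \(T_q+v^{-1}\) are bar-invariant.
Hence the bar operator descends to both quotients, and it fixes the minimum vector in each.

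By \cite[Theorems 3.14, 3.16, 3.26]{Marberg}, a QP set bounded below that admits a bar operator has the following structure.
The module \(M(X)\) has a unique bar-invariant basis with
\[
 C_x\in m_x+\sum_{x'<x}v^{-1}\Z[v^{-1}]\,m_{x'},
\]
the module \(N(X)\) has an analogous basis, and the action of the generators on each basis is given by an integral \(W\)-graph.
\end{proof}

\begin{remark}[Comparison with the literature]
For finite classical groups, Lu \cite{Lu} checks the conjecture against a list of subgroups.
For conjugacy classes, Marberg \cite{Marberg} writes the bar operator in closed form using the group elements that label the basis.
The argument above uses neither a list nor such labels.
It applies to every stabilizer, including those with finite index in an affine Weyl group, as in Example~\ref{ex:chain}.
\end{remark}

\begin{remark}[What remains open]
\label{rem:limits}
The results of Section~\ref{sec:obstruction} hold for every simply laced Coxeter group.
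The shape of the diagram is used only to determine the descending chains from \(z\).
For more general diagrams a chain can return to \(u\) in other ways, and we have no analogue of Lemma~\ref{lem:structure}.
Bonds with composite labels also allow dihedral orbits that are neither tied nor regular.
We therefore make no claim for the remaining simply laced groups, or for types \(\wt B\), \(\wt C\), \(\wt F_4\), and \(\wt G_2\).
\end{remark}

\end{document}
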